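\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\RR{\mathbb{R}}
\newcommand\FF{\mathbf{F}}
\newcommand\EE{\mathcal{E}}
\newcommand\Eid{\mathcal{E}_{\mathrm{id}}}
\newcommand\SSS{\mathcal{S}}
\newcommand\id{\mathrm{id}}
\newcommand\GSF{\mathsf{GSF}}
\newcommand\dist{\operatorname{dist}}
\newcommand\eps{\varepsilon}

\begin{document}
\title[Shift maps and division by a vector field]{The image of the shift map and \\ division by a vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{orbit preserving diffeomorphism, shift map, division property}
\subjclass{37C10}

\begin{abstract}
Let $F$ be a smooth vector field with flow $\FF$. A shift is a map $x\mapsto\FF(x,\alpha(x))$ with $\alpha$ smooth.
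We prove that the shifts fill the identity path component of the space of orbit preserving maps, in the $C^\infty$ topology, if and only if every smooth vector field tangent to the orbits of $F$ is a smooth multiple of $F$.
Nothing is assumed about the singular points.
If $F$ satisfies a \L ojasiewicz inequality, the same criterion holds in the $C^1$ topology; in general it fails in the $C^k$ topology for every finite $k$.
We also remove all assumptions on singular points from Maksymenko's theorem on gluing local shift functions along $C^1$ deformations.
\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be a connected smooth $(C^\infty)$ manifold of dimension $n$, not necessarily compact, possibly with boundary.
Let $F$ be a smooth vector field tangent to $\partial M$, with flow $\FF:M\times\RR\to M$ and singular set $\Sigma$.

For open $V\subset M$ let $\EE(F,V)$ be the set of smooth maps $V\to M$ which send each point into its own orbit and are local diffeomorphisms at the points of $\Sigma\cap V$.
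A \emph{$k$-homotopy}, $0\le k\le\infty$, is a path $(h_t)_{t\in[0,1]}$ in $\EE(F,V)$ continuous in the weak $C^k$ topology.
The maps $k$-homotopic to the inclusion form the set $\Eid(F,V)^k$.
The \emph{shift map} is
$$\varphi(\alpha)(x)=\FF(x,\alpha(x)),\qquad \alpha\in C^\infty(V,\RR),$$
and $\alpha$ is a \emph{shift function} for $\varphi(\alpha)$.
The image of $\varphi$ is denoted by $Sh(F,V)$, and $V$ is omitted when $V=M$. One always has
$$Sh(F)\subset\Eid(F)^\infty\subset\cdots\subset\Eid(F)^1\subset\Eid(F)^0 .$$
The problem is to decide when $Sh(F)=\Eid(F)^k$.

These notions are due to S.~Maksymenko.
He proved the equality with $k=0$ when the singularities are regular extensions of linear ones \cite{M1}, and with $k=1$ when regular extensions of reduced Hamiltonian fields of homogeneous polynomials in two variables are also allowed \cite{M2,M4}.
Degenerate planar centers are treated in \cite{M6} under an additional hypothesis.

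The main theorem of \cite[\S5]{M4} deals with the passage from local to global shift functions.
It requires $\Sigma$ to be nowhere dense, and it restricts the so-called $\mathsf{pn}$-points.
Roughly, these are singular points near which the regular orbits have a smooth period function that does not extend to the point.
At such a point either the linear part of $F$ must vanish or the period function must tend to infinity, and $k\ge1$ is required.
Our first result shows that for $k\ge1$ none of these hypotheses is needed.
Call $h\in\EE(F,V)$ a \emph{local shift} if it has a smooth shift function near each point of $\Sigma\cap V$.

\begin{theorem}\label{th:glue}
Let $(h_t)$ be a $1$-homotopy of local shifts in $\EE(F,V)$ with $h_0=\varphi(\alpha)$, and let $\Lambda_t$ be its continuous shift function on $V\setminus\Sigma$ with $\Lambda_0=\alpha$ \textup{(}Lemma~\ref{lm:lift}\textup{)}.
Then every $\Lambda_t$ extends to a smooth function on $V$.

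Consequently, if $1\le k\le\infty$ and each singular point has a neighbourhood $V$ with $Sh(F,V)=\Eid(F,V)^k$, then $Sh(F)=\Eid(F)^k$.
\end{theorem}

The first assertion is false for $0$-homotopies, see \S\ref{ex:zero}.

Theorem~\ref{th:glue} does not say when local shift functions exist. Our main result does.
Call a vector field $G$ \emph{tangent} if $G\wedge F=0$ and $G=0$ on $\Sigma$; equivalently, each orbit of $G$ lies in an orbit of $F$.
Following \cite{M4}, say that $F$ has property $\GSF$ if every smooth tangent field equals $aF$ for a smooth function $a$.
In \cite[\S4]{M2} this property was deduced from the local equalities $Sh(F,V)=\Eid(F,V)^\infty$ together with a smooth path-lifting condition.

\begin{theorem}\label{th:main}
$Sh(F)=\Eid(F)^\infty$ if and only if $F$ has property $\GSF$.

If this holds and $F\not\equiv0$, then $\varphi:C^\infty(M,\RR)\to\Eid(F)^\infty$ is a Serre fibration for the weak $C^\infty$ topologies, and $\Eid(F)^\infty$ has the weak homotopy type of a point or of a circle.
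\end{theorem}

The homotopy type was computed in \cite{M5} for singularities built from the linear and Hamiltonian ones above, under restrictions on recurrence. There $\varphi$ is even a covering map, which is not true in general.

Say that $F$ is a \emph{\L ojasiewicz field} if near each singular point $\dist(x,\Sigma)^K\le C|F(x)|$ for some $K$ and $C$. Real analytic fields have this property.

\begin{theorem}\label{th:finite}
\textup{(1)} For a \L ojasiewicz field, $Sh(F)=\Eid(F)^1$ if and only if $F$ has property $\GSF$.

\textup{(2)} For every finite $k$ there is a smooth field on $S^1\times\RR^2$ with property $\GSF$ such that $Sh(F)=\Eid(F)^\infty\ne\Eid(F)^k$.
\end{theorem}

\begin{corollary}\label{cor:alg}
Let $n\ge2$ and $\Sigma\cap\partial M=\varnothing$. Suppose that at each singular point, in some chart, one of the following holds:
\begin{enumerate}
\item[(a)] $F$ is analytic and its components have no common factor;
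\item[(b)] the Taylor series of the components of $F$ generate an ideal of finite codimension in $\RR[[x_1,\dots,x_n]]$.
\end{enumerate}
Then $Sh(F)=\Eid(F)^1$. For an analytic field with isolated singular points, condition \textup{(a)} is also necessary.
\end{corollary}

We do not obtain a criterion for $k=0$, nor for finite $k$ outside the \L ojasiewicz class.

The proof replaces an orbit preserving map by its logarithm, to which $\GSF$ can be applied.
Formal logarithms of germs preserving a holomorphic foliation are used in \cite{BCM,CL}; see also \cite[\S3]{R}.
Here the logarithm has to be an actual vector field, exactly tangent, near a possibly non-isolated singular set.

\subsection{Structure of the paper}
\S\ref{s:prelim} collects analytic tools, and \S\ref{s:reg} treats shift functions at regular points.
In \S\ref{s:log} we construct approximate logarithms and prove an a priori estimate.
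The key Proposition~\ref{pr:key} is proved in \S\ref{s:smooth}, and the positive results are deduced from it in \S\ref{s:proofs}.
The counterexamples are in \S\ref{s:ex}.

\section{Preliminaries}\label{s:prelim}
Local statements refer to a chart $U$, a convex open subset of $\RR^n$ or of the half-space $\{x_n\ge0\}$. Balls are intersected with $U$.
We write $\|\cdot\|_k$ for $C^k$ norms, $I$ for the unit matrix, and $e^G$ for the time-one map of a field $G$.
On a ball $B$ of radius $r$ we have the interpolation inequality
\begin{equation}\label{eq:interp}
\sup_B|D^jw|\le C\bigl(r^{-j}\sup_B|w|+r^{m-j}\sup_B|D^mw|\bigr),\qquad 0\le j\le m .
\end{equation}
We also use the elementary bound $|D^j(|F|^{-2})|\le C|F|^{-2-j}$.

\subsection{Division by $F$}
\begin{lemma}\label{lm:quot}
Let $m\ge3$. If $w$ is $C^m$ near $z\in\Sigma$ and $|w|\le C|F|^m$, then $w/|F|^2$, extended by zero to $\Sigma$, is $C^{m-3}$ near $z$.
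\end{lemma}
\begin{proof}
On the ball of radius $|F(x)|$ about $x$ we have $|F|\le C|F(x)|$, so \eqref{eq:interp} gives $|D^jw|\le C|F|^{m-j}$.
Hence $|D^j(w/|F|^2)|\le C|F|^{m-2-j}$, and $|F|\le C\dist(\cdot,\Sigma)$.
\end{proof}

Cut-off functions and partitions of unity show that $\GSF$ is a local property.
The next lemma does not use the flow, so it also applies to $F|_U$.

\begin{lemma}\label{lm:gsf}
Let $F\not\equiv0$.

\textup{(1)} If the ratio $G/F$ is bounded on $M\setminus\Sigma$ for each compactly supported smooth tangent field $G$, then $\Sigma$ is nowhere dense.

\textup{(2)} If $F$ has $\GSF$, then for every $k$ and every compact set $Q$ in a chart there are $m,C$ such that
\begin{equation}\label{eq:div}
\|a\|_k\le C\|aF\|_m\qquad\text{for all smooth $a$ supported in $Q$.}
\end{equation}
\end{lemma}
\begin{proof}
(1) Otherwise the interior of $\Sigma$ has a frontier point, which we take as the origin.
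There $F$ is flat, and there are regular points $x_i\to0$ with $|x_{i+1}|<|x_i|/4$.
Let $\chi$ be a bump function in the unit ball with $\chi(0)=1$, and put $a=\sum_i|x_i|^{-1}\chi\bigl(4(x-x_i)/|x_i|\bigr)$.
Then $aF$ is smooth and tangent, but $a(x_i)\to\infty$.

(2) By (1), $a\mapsto aF$ is a continuous bijection between the Fr\'echet spaces of smooth functions and of smooth tangent fields supported in $Q$. Apply the open mapping theorem.
\end{proof}

\subsection{Jets}
Let $J^m$ be the Lie group of invertible $m$-jets of maps $(\RR^n,z)\to(\RR^n,z)$.
Its Lie algebra consists of the $m$-jets of fields $G$ vanishing at $z$, and $\exp(j^m_zG)=j^m_ze^G$.

\begin{lemma}\label{lm:jets}
There is $\eps_m>0$ such that each $g\in J^m$ with $\|Dg-I\|<\eps_m$ has exactly one logarithm $\log g$ with linear part $\log Dg$.
If $g_1$, $g_2$ and $g_1g_2$ satisfy this inequality, then $\log(g_1g_2)$ lies in the Lie algebra generated by $\log g_1$ and $\log g_2$.
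\end{lemma}
\begin{proof}
Near the unit this is standard, by the Campbell--Hausdorff formula.
Conjugation by a homothety is an automorphism, and it brings finitely many given jets as close as we wish to their linear parts.
\end{proof}

We need \emph{Whitney's spectral theorem} (\cite{W}, \cite[Ch.~II]{Mal}): if $\mathcal M$ is a $C^\infty(U)$-submodule of $C^m(U,\RR^n)$, and the $m$-jet of $X$ at each point is the $m$-jet of an element of $\mathcal M$, then $X$ lies in the closure of $\mathcal M$.
In a half-space one applies it to the module of all $C^m$ extensions.

\section{Shift functions on the set of regular points}\label{s:reg}
\begin{lemma}[cf.\ {\cite[Th.~25]{M1}, \cite[\S4]{M4}}]\label{lm:lift}
Let $h_\tau:V\to M$, $\tau\in[0,1]^d$, be orbit preserving maps, jointly continuous in $(x,\tau)$.
A continuous shift function for $h_0$ on $V\setminus\Sigma$ extends uniquely to a continuous function $\Lambda$ on $(V\setminus\Sigma)\times[0,1]^d$ with $h_\tau(x)=\FF(x,\Lambda_\tau(x))$.
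If $h_\tau$ is $C^m$, then so is $\Lambda_\tau$, and it depends $C^m$-continuously on $\tau$ whenever $h_\tau$ does.
\end{lemma}
\begin{proof}
An orbit meets a flow box in countably many plaques, so a path lying in one orbit and one flow box stays in one plaque.
Hence paths in a regular orbit lift uniquely to $\RR$, and within a flow box the lift changes by the increment of the time coordinate.
The finitely many boxes used for a point $x_0$ serve for all nearby $x$, which gives continuity.
The rest follows from the implicit function theorem.
\end{proof}

When $h_0=\id$ we take $\Lambda_0=0$.
A $1$-homotopy is \emph{$\delta$-small at} $z\in\Sigma$ if $h_0=\id$ and $\|Dh_t(z)-I\|<\delta$ for all $t$.
The same inequality then holds on a neighbourhood of $z$.

Let $(h_t)$ be any $k$-homotopy, $k\ge1$, and let $z\in\Sigma$, $\delta>0$.
For a fine partition $0=t_0<\dots<t_l=1$ the \emph{increments}
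$$h_t\circ h_{t_i}^{-1},\qquad t\in[t_i,t_{i+1}],$$
are $k$-homotopies near $z$ and are $\delta$-small at $z$. Their shift functions $\Lambda^i_t$ satisfy
\begin{equation}\label{eq:incr}
\Lambda_t=\Lambda_{t_i}+\Lambda^i_t\circ h_{t_i}.
\end{equation}
Thus extension of shift functions to $z$ need only be proved for small homotopies.

\begin{lemma}\label{lm:arc}
Let $(g_t)$ and $(h_t)$ be $C^1$-continuous paths of orbit preserving $C^1$ maps, both $\frac1{10}$-small at $z$, with shift functions $\beta_t$ and $\Lambda_t$.
For regular $x$ near $z$, the curve $\FF(x,s)$, with $s$ between $\beta_1(x)$ and $\Lambda_1(x)$, has length at most $2|h_1(x)-g_1(x)|$.
\end{lemma}
\begin{proof}
We have $Dh_t(x)F(x)=\lambda_tF(h_t(x))$, where $\lambda_t$ is continuous in $t$, nonzero, and $\lambda_0=1$.
So $\lambda_t>0$, and $F(h_t(x))$ makes an angle at most $\arcsin\frac1{10}$ with $F(x)$. The same holds for $g_t$.
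The values $\Lambda_t(x)$ and $\beta_t(x)$ fill an interval, so this angle bound holds for the velocity along the whole curve.
Project the curve to the direction of $F(x)$.
\end{proof}

\section{Approximate logarithms}\label{s:log}
Throughout we write $h=\id+v$ and $h_t=\id+v_t$.

\begin{lemma}\label{lm:log}
For every $N\ge2$ there is $\delta>0$ with the following property.
If $h$ is smooth near $z$, $v(z)=0$ and $\|Dv(z)\|<\delta$, then near $z$ there is a smooth field $G$ with
$$|G-v|\le\tfrac12|v|,\qquad |e^G-h|\le C|v|^N,\qquad DG=\log Dh\ \text{ where } v=0 .$$
\end{lemma}
\begin{proof}
If $z\in\partial M$, first extend $h$ across the boundary.
We seek $G(y)=\Gamma(y,v(y))$, where $\Gamma=\Gamma_1+\dots+\Gamma_{N-1}$ and $\Gamma_j(y,w)$ is smooth in $y$ and a homogeneous polynomial of degree $j$ in $w\in\RR^n$.
The system
$$\dot y=\Gamma(y,w),\qquad \dot w=Dv(y)\,\Gamma(y,w)$$
fixes the points $(y,0)$, preserves the graph $w=v(y)$, and induces the flow of $G$ on this graph.
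So it suffices to make the first component $Y(y,w)$ of its time-one map equal to $y+w+O(|w|^N)$.

For the initial point $y$ put $L=Dv(y)$ and $A=\log(I+L)$, and let $\Gamma_1$ be the matrix $\sum_{i\ge0}(-L)^i/(i+1)$, so that $L\Gamma_1=\Gamma_1L=A$.
Modulo $O(|w|^2)$ we get $w(t)=e^{tA}w$ and $Y-y=\Gamma_1\int_0^1e^{tA}w\,dt=w$.

Adding a term $\Gamma_j$ with $j\ge2$ changes the solution by $(\eta,L\eta)+O(|w|^{j+1})$, where $\dot\eta=A\eta+\Gamma_j(y,e^{tA}w)$ and $\eta(0)=0$.
Thus the terms of $Y$ of degree less than $j$ are unchanged, and the term of degree $j$ changes by
$$\int_0^1e^{(1-t)A}\,\Gamma_j(y,e^{tA}w)\,dt .$$
This is a linear operator on $\Gamma_j(y,\cdot)$ which depends smoothly on $L$ and is the identity for $L=0$.
For small $\delta$ it is invertible for all $j<N$, so the terms of degrees $2,\dots,N-1$ can be cancelled in turn.
The other two assertions follow from $G=\Gamma_1v+O(|v|^2)$.
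\end{proof}

\begin{lemma}\label{lm:tang}
The number $\delta=\delta(n,N)$ in Lemma~\ref{lm:log} can be chosen so that, if $h=h_1$ for a $1$-homotopy which is $\delta$-small at $z\in\Sigma$, then
$$|G\wedge F|\le C|v|^N\quad\text{near } z .$$
\end{lemma}
\begin{proof}
Put $W=G\wedge F$. Take $x$ close to $z$ with $v(x)\ne0$, and let $\rho=|v(x)|/\delta\le|x-z|$.
On the ball $B=B(x,\rho)$ we have $|v|\le2\delta\rho$ and $|G|\le3\delta\rho$.
Let $\mathsf f=\sup_B|F|$ and $\mathsf w=\sup_B|W|$. We show that $\mathsf w\le C\rho^N$.

We may assume $\mathsf w\ge\rho^N$, and then $\mathsf f\ge\rho^N$ too.
After rescaling $B$ to radius $1$, the maps $F/\mathsf f$ and $W/\mathsf w$ differ from their Taylor polynomials of degree $N$ by $O(\rho)$ in the $C^2$ norm.
Polynomial maps of degree at most $N$ and norm one form a compact set, and none of them vanishes on an open set.
Hence there are $c=c(n,N)>0$ and a full Euclidean ball $B'=B(y,c\rho)\subset B$ on which
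$$|F|\ge c\,\mathsf f,\quad |W|\ge c\,\mathsf w,\quad \rho^j|D^jF|\le\mathsf f/c,\quad \rho^j|D^jW|\le\mathsf w/c\qquad(j\le2).$$
After decreasing $c$, again in terms of $n,N$ only, the flow box theorem gives a function $u$ on $B'$ with
$$Fu=0,\qquad |Du|\le1/c,\qquad |D^2u|\le1/(c\rho),$$
and with $\nabla u(y)$ the unit vector along the component of $G(y)$ orthogonal to $F(y)$.
Since $Fu=0$,
$$Gu=\langle\nabla u\wedge F,\,W\rangle/|F|^2 .$$
Therefore $Gu(y)=|W(y)|/|F(y)|\ge c\,\mathsf w/\mathsf f$, and $|D(Gu)|\le C_1\mathsf w/(\mathsf f\rho)$ on $B'$ with $C_1=C_1(n,N)$.

The $G$-trajectory from $y$ to $e^G(y)$ has length at most $3\delta\rho$.
By Lemma~\ref{lm:arc} with $g_t=\id$, the arc of the $F$-orbit from $y$ to $h(y)$ has length at most $4\delta\rho$.
If $\delta$ is small in terms of $c$ and $C_1$, both curves stay in $B'$, and $Gu\ge c\,\mathsf w/(2\mathsf f)$ along the first.
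The function $u$ is constant along the second. So
$$\frac{c\,\mathsf w}{2\mathsf f}\le u(e^G(y))-u(y)=u(e^G(y))-u(h(y))\le C\rho^N .$$
As $\mathsf f$ is bounded, the claim follows.
\end{proof}

\begin{remark}\label{rem:unif}
The coefficients of $\Gamma$ are smooth functions of a finite jet of $v$.
Hence the constants and the neighbourhoods of $z$ in these lemmas depend on $h$ only through a neighbourhood on which $\|Dv_t\|<\delta$ and bounds there for finitely many derivatives of $h$.
In particular they are uniform along a small $\infty$-homotopy.
\end{remark}

The next lemma is the only place in the proof of $Sh(F)=\Eid(F)^\infty$ where $C^1$-continuity in $t$ is not enough.

\begin{lemma}\label{lm:apriori}
Let $F\not\equiv0$ have $\GSF$ and let $z\in\Sigma$.
There are $K$ and $\delta>0$ such that every $\infty$-homotopy which is $\delta$-small at $z$ satisfies $|v_t|^K\le|F|$ for all $t$ on some neighbourhood of $z$.
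This neighbourhood is uniform in the sense of Remark~\ref{rem:unif}, applied to all the $h_t$.
\end{lemma}
\begin{proof}
By \eqref{eq:div} there is $p$ with $\|a\|_0\le C\|aF\|_p$ for $a$ supported near $z$.
Put $K=p+2$ and $N=K^2$, and take $\delta\le\frac1{10}$ from Lemma~\ref{lm:tang}. Let
$$\rho(x)=|F(x)|^{1/K},\qquad \nu(x)=\max_t|v_t(x)| .$$
The function $\nu$ is $\delta$-Lipschitz near $z$ and vanishes on $\Sigma$.
Suppose that $\nu(x_0)>\rho(x_0)=:\rho_0$ at a point $x_0$ very close to $z$.
Then $x_0$ is regular and $\nu\ge\rho_0/2$ on the closed ball $B_0$ of radius $2\rho_0$ about $x_0$. So $\rho$ has a positive minimum on $B_0$.

We select a better point, as in Hofer's lemma \cite{HV}.
As long as $B(x_i,\rho(x_i))$ contains a point where $\rho<\rho(x_i)/2$, call such a point $x_{i+1}$.
The sequence stays in $B_0$, so it stops, at a point $x$.
With $r=\rho(x)\le\rho_0$ we have $\nu(x)\ge r$, and $|F|\ge(r/2)^K$ on $B=B(x,r)$.
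Since $v_0=0$, there is $t$ with $|v_t(x)|=r$. Then $|v_t|\le2r$ on $B$.

Let $G$ be the field of Lemma~\ref{lm:log} for $h_t$, and put $a=\langle G,F\rangle/|F|^2$ on $B$. Then $G-aF=w/|F|^2$, where
\begin{equation}\label{eq:w}
w=|F|^2G-\langle G,F\rangle F,\qquad |w|=|F|\,|G\wedge F| .
\end{equation}
By Lemma~\ref{lm:tang} and \eqref{eq:interp}, $|D^iw|\le Cr^{N-i}$ on $B$ for $i\le p$.
Also $|D^j(|F|^{-2})|\le Cr^{-K(2+j)}$.
As $N=K(p+2)$, the field $aF$ is bounded in $C^p(B)$ independently of $r$.
Multiplying $a$ by a cut-off function at scale $r$ and using the choice of $p$, we get $|a(x)|\le Cr^{-p}$.

On the other hand, for small $r$,
$$|a(x)|\,r^K=|a(x)F(x)|\ge|G(x)|-Cr^{N-K}\ge r/4 ,$$
so $|a(x)|\ge r^{-p-1}/4$.
Thus $r$ is bounded below by a positive constant. Since $r\le|F(x_0)|^{1/K}$, this is impossible for $x_0$ close to $z$.
\end{proof}

\section{Smoothness of shift functions}\label{s:smooth}
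Let $V$ be open in a chart $U$ and let $K\ge1$ be an integer.
A $1$-homotopy $h_t:V\to U$ with $h_0=\id$ is \emph{$K$-tame} if, for each $t$, the function $|v_t|^K/|F|$ on $V\setminus\Sigma$ is bounded near every point of $V$.

\begin{proposition}\label{pr:key}
Suppose that $F|_U\not\equiv0$ has $\GSF$. Then for every $K$-tame homotopy, $\Lambda_1$ extends smoothly to $V$.

Moreover, given $z\in\Sigma\cap U$ and $k$, there is $\delta>0$ such that for $K$-tame homotopies $\delta$-small at $z$ the extension is bounded in $C^k$ near $z$.
The bound and the neighbourhood depend only on the data in Remark~\ref{rem:unif} and on a bound for $|v_1|^K/|F|$.
\end{proposition}
\begin{proof}
The increments of a $K$-tame homotopy are $K$-tame near $z$.
Indeed, $(h_s)_*F$ is a smooth tangent field near $z$, hence a smooth multiple of $F$. So $|F|\le C|F\circ h_s|$, and therefore $|h_t-h_s|^K\le C|F\circ h_s|$.

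By \eqref{eq:incr}, the second assertion thus gives a $C^k$ extension of $\Lambda_1$ near each singular point, for each $k$.
These extensions agree because $\Sigma$ is nowhere dense (Lemma~\ref{lm:gsf}).
So it suffices to prove the second assertion.

Choose a decreasing sequence $\delta_m\le\min(\eps_m,\frac1{30})$ such that $\delta_m$ is admissible in Lemma~\ref{lm:tang} for $N=K(m+3)$.
Say that $h$ has \emph{level $m$ at} $z$ if it is the end of a $K$-tame homotopy which is $\delta_m$-small at $z$.
It then has level $m$ at all nearby singular points.

\smallskip
\emph{Step 1. If $h$ has level $m$ at $z$, then near $z$ there is a tangent $C^m$ field $H$ with}
\begin{equation}\label{eq:H}
|e^H-h|\le C|F|^{m+1},\qquad j^m_{z'}H=\log j^m_{z'}h\quad(z'\in\Sigma).
\end{equation}

Take $G$ from Lemma~\ref{lm:log} with $N=K(m+3)$. Put $H=\langle G,F\rangle F/|F|^2$ off $\Sigma$ and $H=0$ on $\Sigma$.
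By Lemma~\ref{lm:tang} and tameness,
$$|G-H|=|G\wedge F|/|F|\le C|v|^{K(m+2)}\le C|F|^{m+2}.$$
So the smooth field $w=|F|^2(G-H)$ of \eqref{eq:w} is $O(|F|^{m+4})$, and $H$ is $C^m$ by Lemma~\ref{lm:quot}.

Since $|H|\le2|v|$, Gronwall's inequality gives $|v(e^{tH}x)|\le C|v(x)|$ for $0\le t\le1$, and then $|e^H-e^G|\le C|v|^{K(m+2)}$.
This proves the first part of \eqref{eq:H}.
It follows that $e^H$ and $h$ have the same $m$-jet at each singular point $z'$.
Also $DH(z')=DG(z')=\log Dh(z')$, so Lemma~\ref{lm:jets} gives the second part.

\smallskip
\emph{Step 2. Near $z$, the field $H$ is a $C^m$-limit of smooth tangent fields.}

This step is needed because $\GSF$ concerns only $C^\infty$ fields.
For $y\in\Sigma\cap U$ let $\mathfrak g^m_y$ be the Lie algebra generated by $j^m_yF$ and the jets $\log j^m_yg$, where $g$ runs over the maps of level $m$ at $y$.
Let $\SSS^m$ be the space of tangent $C^m$ fields on $U$ whose $m$-jet at every $y\in\Sigma$ is a linear combination of elements of $\mathfrak g^m_y$, with jets of functions as coefficients.
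It is a closed $C^\infty(U)$-submodule of $C^m(U,\RR^n)$, it contains $F$, and $\SSS^{m+1}\subset\SSS^m$.
By \eqref{eq:H}, $\chi H\in\SSS^m$ for every cut-off function $\chi$ supported close to $z$.

We claim that $\SSS^{m+1}$ is dense in $\SSS^m$.
By Whitney's spectral theorem it suffices to compare $m$-jets at each point $y$.
At a regular point, the jet of a tangent field is the jet of a smooth multiple of $F$.
At a singular point $y$ we must realize every element of $\mathfrak g^m_y$ by a field in $\SSS^{m+1}$.

Let $\ell=\dim J^m$ and $m'=m+\ell$.
A map of level $m$ at $y$ is a product of increments of level $m'$, and all the partial products have level $m$.
By Lemma~\ref{lm:jets} and induction, $\mathfrak g^m_y$ is therefore generated by $j^m_yF$ and the logarithms of the $m$-jets of maps of level $m'$.
Step~1 realizes these logarithms by tangent $C^{m'}$ fields near $y$, whose $(m+1)$-jets at all nearby singular points $y'$ lie in $\mathfrak g^{m+1}_{y'}$.

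So $\mathfrak g^m_y$ is spanned by the $m$-jets of iterated brackets, of length at most $\ell$, of these fields and $F$.
Such a bracket is tangent and of class $C^{m+1}$.
All the fields vanish at $y'$, so the $(m+1)$-jet of the bracket at $y'$ is the bracket of their $(m+1)$-jets, and it lies in $\mathfrak g^{m+1}_{y'}$.
After multiplication by a cut-off function the bracket belongs to $\SSS^{m+1}$. This proves the claim.

Now use the Mittag-Leffler argument.
Starting from $X_m=\chi H$, choose $X_{j+1}\in\SSS^{j+1}$ within $2^{-j}\eps$ of $X_j$ in the $C^j$ norm on the $j$-th set of a compact exhaustion of $U$.
The limit is a smooth tangent field, and for small $\eps$ it is as close to $\chi H$ in $C^m$ as we wish.

\smallskip
\emph{Step 3. Conclusion.}
Given $k\ge1$, choose $m\ge k+3$ so that \eqref{eq:div} holds for a compact neighbourhood of $z$, and let $\delta=\delta_m$ and $h=h_1$.
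By $\GSF$, Step~2 and \eqref{eq:div}, we have $H=aF$ near $z$ with $a\in C^k$ and $\|a\|_k\le C\|\chi H\|_m$. Hence
$$g(x):=e^H(x)=\FF(x,\beta(x)),\qquad \beta=\int_0^1a\circ e^{tH}\,dt\in C^k .$$
Put $\mu=\Lambda_1-\beta$ off $\Sigma$.

The path $e^{tH}$ is $\frac1{10}$-small at $z$. By Lemma~\ref{lm:arc} and \eqref{eq:H}, the orbit arc from $g(x)$ to $h(x)$, traversed in time $\mu(x)$, has length $O(|F(x)|^{m+1})$.
Since $\beta$ is bounded, $|F(g(x))|\ge c|F(x)|$. As $F$ is Lipschitz, the speed along the arc is at least $c|F(x)|/2$.
Thus $\mu=O(|F|^m)$, and in particular $\mu(x)\to0$ as $x\to z$.

Write $\FF_s=\FF(\cdot,s)$. The identity $F(\FF_s(x))=D\FF_s(x)F(x)$ gives
$$h(x)-g(x)=\mu(x)\,B(x,\mu(x))F(x),\qquad B(x,s)=\int_0^1D\FF_{\beta(x)+\tau s}(x)\,d\tau .$$
The matrix $B$ is $C^k$ and invertible near $(z,0)$. So $s=\mu(x)$ solves
\begin{equation}\label{eq:ift}
s=\sum_{i,j}\bigl(B(x,s)^{-1}\bigr)_{ij}\,q_{ij}(x),\qquad q_{ij}=\frac{F_i\,(h-g)_j}{|F|^2}.
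\end{equation}
By \eqref{eq:H} and Lemma~\ref{lm:quot}, the $q_{ij}$ extend to $C^k$ functions which are $O(|F|)$.
By the implicit function theorem, \eqref{eq:ift} has a unique solution near $(z,0)$, and it is $C^k$.
It coincides with $\mu$ off $\Sigma$. Therefore $\Lambda_1=\beta+\mu$ extends to a $C^k$ function near $z$.

The bounds for $H$, $a$, $\beta$, $B^{-1}$ and $q_{ij}$ involve only the data listed in the statement. Hence so does the bound for $\Lambda_1$.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}
\subsection{Proof of Theorem~\ref{th:glue}}
It suffices to extend $\Lambda_1$ near each $z\in\Sigma\cap V$, since local extensions can be glued by a partition of unity.
Increments of a homotopy of local shifts are local shifts.
So by \eqref{eq:incr} we may assume that $(h_t)$ is $\frac1{10}$-small at $z$ and $\Lambda_0=0$.
Let $\alpha_t$ be a smooth shift function for $h_t$ near $z$, and let $A=DF(z)$. Then $Dh_t(z)=e^{\alpha_t(z)A}$.

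\emph{Case 1: $A=0$, or $s\mapsto e^{sA}$ is injective.}
We claim that $\|e^{sA}-I\|<\frac1{10}$ for all $s$ between $0$ and $\alpha_1(z)$.
This is clear if $A=0$. Otherwise $Dh_t(z)$ is a path in a non-closed orbit of the flow $X\mapsto e^{sA}X$ on $\mathrm{GL}(n,\RR)$.
As in Lemma~\ref{lm:lift}, its lift $\alpha_t(z)$ is continuous and starts at $0$, and the claim follows.

So $g_t=\varphi(t\alpha_1)$ is $\frac1{10}$-small at $z$, and $g_1=h_1$ near $z$.
Lemma~\ref{lm:arc} gives $\Lambda_1=\alpha_1$ at all regular points near $z$.

\emph{Case 2: $A\ne0$ and $e^{TA}=I$ for some $T\ne0$.}
Then $A$ is semisimple with imaginary spectrum, and it is invertible on some invariant plane.
If $z\in\partial M$, this plane is tangent to $\partial M$, because the eigenvalue of $A$ in the normal direction is real, hence zero.
So two components of $F$, say $F_1$ and $F_2$, are part of a coordinate system at $z$, which includes $x_n$ in the boundary case.

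If $G$ is tangent, then $G_1F_2=G_2F_1$, so $G_1$ vanishes on $\{F_1=0\}$. Thus $G_1=aF_1$ with smooth $a$, and $G=aF$ by density.
So $F$ has $\GSF$ near $z$.
A local shift satisfies $|h_t-\id|\le C|F|$ near each singular point, so the homotopy is $1$-tame near $z$. Apply Proposition~\ref{pr:key}.

For the last assertion of the theorem, note that under its hypothesis every $k$-homotopy starting at $\id_M$ consists of local shifts. \qed

\subsection{Proof of Theorem~\ref{th:main}}
The case $F\equiv0$ is trivial, so let $F\not\equiv0$.

\emph{Sufficiency.} Let $F$ have $\GSF$, let $(h_t)$ be an $\infty$-homotopy with $h_0=\id_M$, and let $z\in\Sigma$.
By Lemma~\ref{lm:apriori}, sufficiently fine increments are $K$-tame near $z$.
By Proposition~\ref{pr:key} and \eqref{eq:incr}, $\Lambda_1$ extends smoothly near $z$. Hence $h_1\in Sh(F)$.

\emph{Necessity.} Let $Sh(F)=\Eid(F)^\infty$, and let $G$ be a smooth tangent field, which we may assume compactly supported.
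Write $G=aF$ off $\Sigma$.
Every map $e^{tG}$ lies in $\Eid(F)^\infty=Sh(F)$. By Theorem~\ref{th:glue}, each function
$$\Lambda_t=\int_0^ta\circ e^{sG}\,ds$$
extends smoothly to $M$.
Off $\Sigma$ we have $\partial_t\Lambda_t=a\circ e^{tG}$ and $G\Lambda_t=a\circ e^{tG}-a$. Therefore
\begin{equation}\label{eq:avg}
(t_2-t_1)\,a=\Lambda_{t_2}-\Lambda_{t_1}-\int_{t_1}^{t_2}G\Lambda_t\,dt .
\end{equation}
The $C^j$ norm of $\Lambda_t$ over $M\setminus\Sigma$ is finite and lower semicontinuous in $t$.
By Baire's theorem it is bounded on some interval $[t_1,t_2]$, $t_1<t_2$, depending on $j$.

With $j=1$, \eqref{eq:avg} shows that $a$ is bounded. As $G$ was arbitrary, $\Sigma$ is nowhere dense by Lemma~\ref{lm:gsf}.
Now take $j=k+2$. The path $t\mapsto\Lambda_t$, $t\in[t_1,t_2]$, is bounded in $C^{k+2}$ and pointwise continuous on a dense set, so it is continuous in $C^{k+1}(M)$ by the Arzel\`a--Ascoli theorem.
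Then \eqref{eq:avg} gives a $C^k$ extension of $a$. Since $k$ is arbitrary, $F$ has $\GSF$.

\emph{The fibration.} Let $(h_\tau)$, $\tau\in[0,1]^d$, be a continuous family in $\Eid(F)^\infty$.
Extend a smooth shift function of $h_0$ to $\Lambda_\tau$ by Lemma~\ref{lm:lift}. By Theorem~\ref{th:glue}, each $\Lambda_\tau$ is smooth on $M$.

Fix $\tau_0$, $k$ and $z\in\Sigma$.
For $\tau$ near $\tau_0$, the maps $h_\tau\circ h_{\tau_0}^{-1}$ are the ends of small $\infty$-homotopies, taken along segments, with uniform bounds on a common neighbourhood of $z$.
By Lemma~\ref{lm:apriori}, Proposition~\ref{pr:key} and \eqref{eq:incr}, the $\Lambda_\tau$ are bounded in $C^{k+1}$ near $z$.
As above, $\Lambda_\tau\to\Lambda_{\tau_0}$ in $C^k$ near $z$ when $\tau\to\tau_0$. Near regular points this is part of Lemma~\ref{lm:lift}.
So $\tau\mapsto\Lambda_\tau$ is continuous into $C^\infty(M,\RR)$. Together with uniqueness in Lemma~\ref{lm:lift}, this is the homotopy lifting property for cubes.

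Since $M$ is connected and $\Sigma$ is nowhere dense, the fibre $\varphi^{-1}(\id_M)$ is either $\{0\}$ or the set of integer multiples of one nonzero function (\cite[Th.~12]{M1}, with the proof corrected in \cite{M7}).
The total space is contractible, so the exact homotopy sequence completes the proof. \qed

\subsection{Proof of Theorem~\ref{th:finite}(1)}
A $1$-homotopy which is $\delta$-small at $z$ satisfies $|v_t|\le\delta\dist(\cdot,\Sigma)$ near $z$.
For a \L ojasiewicz field it is therefore $K$-tame near $z$.
So $\GSF$ implies $Sh(F)=\Eid(F)^1$, by Proposition~\ref{pr:key} and \eqref{eq:incr}.
The converse is contained in Theorem~\ref{th:main}. \qed

\subsection{Proof of Corollary~\ref{cor:alg}}
In both cases, near a singular point, $F=BP$, where $B$ is a smooth invertible matrix and $P$ is an analytic map whose complex zero set has codimension at least $2$.
In case (a) take $B=I$.
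In case (b), by Nakayama's lemma, the ideal $(F)$ of smooth germs contains a power $\mathfrak m^l$ of the maximal ideal.
Take for $P$ the Taylor polynomial of degree $l$. The components of $F-P$ lie in $\mathfrak m\cdot(F)$, which gives $B$, and $P$ has an isolated complex zero.

The \L ojasiewicz inequality for $P$ \cite[Ch.~IV]{Mal} gives the one for $F$.
If $G$ is tangent, then $X=B^{-1}G$ satisfies $X\wedge P=0$.
At each point the Taylor series of the $P_i$ are coprime, so the Taylor series of $X$ is a multiple of that of $P$.
A smooth function which is formally divisible at every point by an analytic function is smoothly divisible by it \cite[Ch.~VI, \S1]{Mal}.
Applying this to a component $P_i\not\equiv0$ gives $X_i=aP_i$, and then $G=aF$ by density.
Now apply Theorem~\ref{th:finite}(1).

Conversely, suppose an analytic field has an isolated zero at the origin and its components have a common factor $f$ with $f(0)=0$.
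Then $0$ is an isolated zero of $f$, so $df(0)=0$ since $n\ge2$.
The field $x_1F/f$ is smooth and tangent, but $x_1/f$ is unbounded. So $\GSF$ fails. \qed

\section{Examples}\label{s:ex}
\subsection{$0$-homotopies}\label{ex:zero}
Related examples appear in \cite{M3}.
On the unit sphere with longitude $\theta$ and height $w$, let $F=(1-w^2)\partial_\theta$.
Take a smooth function $\chi$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$.
For $0<t\le1$ let $h_t$ rotate the parallel of height $w$ through the angle $2\pi\chi((1-w)/t)$, and let $h_0=\id$.
This is a $0$-homotopy, and each $h_t$ is the identity near the poles, hence a local shift.
Off the poles, the continuous shift functions of $h_1$ are $2\pi(\chi(1-w)+j)/(1-w^2)$, $j\in\mathbb Z$, and all of them are unbounded.
So $h_1\notin Sh(F)$.

\subsection{Proof of Theorem~\ref{th:finite}(2)}
Fix $k\ge1$. Use coordinates $(\theta,y,w)$ on $(\RR/2\pi\mathbb Z)\times\RR^2$. For all sufficiently large $i$ put
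$$w_i=2^{-i},\qquad \rho_i=2^{-i^2},\qquad n_i=2^{i^3},\qquad \eps_i=2^{-i^4}.$$
Near $w_i$ write $s=w-w_i$, and let $J_i=\{|s|<\rho_i\}$.
A partition of unity at scale $2^{-i}$ gives a smooth function $p(w)$, flat at $0$ and negative outside the closure of $\bigcup J_i$, such that
$$p=\rho_i(\rho_i^2-s^2)(s^2+\eps_i^2)\qquad\text{for }|s|\le w_i/10 .$$
Let $\omega$ be a bump function on $\RR^2$, equal to $1$ on the disc of radius $\frac18$ and supported in the open disc of radius $\frac14$.
Put $\omega_i=\omega(y/\rho_i,s/\rho_i)$, $L=3k+5$, $f=y^2+p(w)$, and
$$F=f\,\partial_\theta+\sum_i\eps_i^{L}\sin(n_i\theta)\,\omega_i\,\partial_y .$$
This field is smooth and complete.
On the tube $T_i=\{y^2+s^2\le\rho_i^2/4\}$ we have $f\ge\eps_i^3$, so $\Sigma=\{f=0\}$.

\smallskip
\emph{$F$ has $\GSF$.}
Near a singular point with $w\ne0$ we have $F=f\partial_\theta$ and $df\ne0$, so Hadamard's lemma applies.
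Let $G$ be tangent near a point $(\theta_0,0,0)$.
By Malgrange's division theorem \cite[Ch.~V]{Mal}, the $\theta$-component of $G$ is $bf+r_1y+r_0$, with smooth $b$ and $r_j=r_j(\theta,w)$.
Replacing $G$ by $G-bF$, we get $G=aF$ off $\Sigma$ with $a=(r_1y+r_0)/f$.

Where $p<0$, the function $r_1y+r_0$ has the two zeros $y=\pm\sqrt{-p}$.
So $r_0=r_1=0$ outside $\bigcup J_i$.
In particular, on $J_i$ we have $|r_j|\le C_q(\rho_i-|s|)^q$ for all $q$. Here and below the constants do not depend on $i$.

For $|s|\le\eps_i$ and $y$ near $0$, the $y$-component of $G$ is
$$\eps_i^L\sin(n_i\theta)\,\frac{r_1y+r_0}{y^2+p},\qquad 0<p\le\eps_i^2 .$$
Its Taylor coefficients in $y$ at $y=0$ are $\pm\eps_i^L\sin(n_i\theta)\,r_j\,p^{-1-l}$, $l\ge0$, and each is bounded independently of $i$.
Hence $|r_j\sin(n_i\theta)|\le C_q\eps_i^{2q}$ for all $q$.
Every $\theta$ is within $2\eps_i^q$ of a point where $|\sin(n_i\theta)|\ge\eps_i^q$, so $|r_j|\le C_q\eps_i^q$ for $|s|\le\eps_i$.
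By \eqref{eq:interp} and Taylor's formula at $s=0$, we get $|r_j|\le C_q(|s|+\eps_i)^q$ on $J_i$.

On $J_i$ we have $p\ge\frac12\min(\rho_i-|s|,\,|s|+\eps_i)^5$. So the two estimates give $|r_j|\le C_qp^q$ on $\{p>0\}$ for all $q$.
By \eqref{eq:interp} the same holds for all derivatives of $r_j$, and, as $f\ge p$, for all derivatives of $a$.
Thus $a$, extended by zero outside $\{p>0\}$, is smooth.

\smallskip
\emph{$\Eid(F)^k\ne Sh(F)$.}
Let $Y_i=\eps_i^L\omega_if^{-1}\partial_y$, so that $\|Y_i\|_k\le C\eps_i^{L-3(k+1)}=C\eps_i^2$.
Let $D_i$ be the diffeomorphism which keeps $\theta$ and moves $(y,w)$ along the flow of $Y_i$ for time $(1-\cos n_i\theta)/n_i$.
It maps the circles $(y,w)=\mathrm{const}$ in $T_i$ onto the orbits of $F$, and $D_i^{\pm1}\to\id$ in $C^k$.

Let $R_{i,t}$ add $2\pi t\,n_i^{-1}\omega(y/2\rho_i,s/2\rho_i)$ to $\theta$. The diffeomorphisms
$$h_{i,t}=D_i\circ R_{i,t}\circ D_i^{-1},\qquad 0\le t\le1,$$
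preserve orbits, are supported in $T_i$, and tend to $\id$ in $C^k$ uniformly in $t$.
On the support of $\omega_i$ the map $R_{i,1}$ is the rotation through $2\pi/n_i$, so it commutes with $D_i$. Hence $h_{i,1}=R_{i,1}$.

Since $\sum_in_i^{-1}\rho_i^{-j}<\infty$ for all $j$, the product $h$ of all the $R_{i,1}$ is a smooth diffeomorphism.
Running the isotopies $h_{i,t}$ one after another, during the time intervals $[1-\frac1i,1-\frac1{i+1}]$, gives a $k$-homotopy from $\id$ to $h$.

On the orbit of $x_i=(0,0,w_i)$ we have $|y|\le\eps_i$, so $0<\dot\theta\le2\eps_i^2$.
The map $h$ moves $x_i$ through the angle $2\pi/n_i$.
Any shift function $\alpha$ for $h$ would therefore satisfy $|\alpha(x_i)|\ge\pi/(n_i\eps_i^2)\to\infty$, although the points $x_i$ converge.
So $h\in\Eid(F)^k\setminus Sh(F)$, while $Sh(F)=\Eid(F)^\infty$ by Theorem~\ref{th:main}. \qed

\begin{thebibliography}{99}
\bibitem{BCM} M.~Berthier, D.~Cerveau, R.~Meziani, \emph{Transformations isotropes des germes de feuilletages holomorphes}, J. Math. Pures Appl. \textbf{78} (1999), 701--722.
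\bibitem{CL} D.~Cerveau, A.~Lins Neto, \emph{The isotropy group of a foliation: the local case}, arXiv:2006.01761.
\bibitem{HV} H.~Hofer, C.~Viterbo, \emph{The Weinstein conjecture in the presence of holomorphic spheres}, Comm. Pure Appl. Math. \textbf{45} (1992), 583--622.
\bibitem{M1} S.~Maksymenko, \emph{Smooth shifts along trajectories of flows}, Topology Appl. \textbf{130} (2003), 183--204.
\bibitem{M2} S.~Maksymenko, \emph{$\infty$-jets of diffeomorphisms preserving orbits of vector fields}, arXiv:0708.0737.
\bibitem{M3} S.~Maksymenko, \emph{Connected components of partition preserving diffeomorphisms}, arXiv:0806.0159.
\bibitem{M4} S.~Maksymenko, \emph{Image of a shift map along the orbits of a flow}, arXiv:0902.2418.
\bibitem{M5} S.~Maksymenko, \emph{Local inverses of shift maps along orbits of flows}, arXiv:0806.1502.
\bibitem{M6} S.~Maksymenko, \emph{Symmetries of degenerate center singularities of plane vector fields}, arXiv:0907.0737.
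\bibitem{M7} S.~Maksymenko, \emph{Period functions for $C^0$ and $C^1$ flows}, arXiv:0910.2995.
\bibitem{Mal} B.~Malgrange, \emph{Ideals of differentiable functions}, Oxford University Press, 1966.
\bibitem{R} J.~Rib\'on, \emph{Modulus of analytic classification for unfoldings of resonant diffeomorphisms}, arXiv:math/0608545.
\bibitem{W} H.~Whitney, \emph{On ideals of differentiable functions}, Amer. J. Math. \textbf{70} (1948), 635--658.
\end{thebibliography}
\end{document}
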